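\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\du}{\dot u}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title{Every Optimum Has a Certificate:\\ Information Design in Strictly Monotone Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smolin and Yamashita show that an information structure in a concave game is optimal if a contract in a dual principal-agent problem implements the same behavior. We prove the converse for strictly monotone games. The result allows any number of players, unbounded actions, and a Polish state space, under continuity and growth conditions. An obedient outcome is optimal if and only if a contract with zero expected transfer implements it on an explicit menu, which excludes only behavior that no information structure induces. Strong duality holds even without monotonicity. For connected games with linear best responses, we determine exactly when the menu can be dropped for all Lipschitz objectives. The converse fails for general concave games: we construct a smooth, weakly monotone game whose unique optimum has no certificate on any menu.
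\end{abstract}

\section{Introduction}

A designer who informs several interacting players can rarely search over all information structures. She guesses one and tries to verify it. If her guess is right, must a verification exist? If none exists, may she conclude that the guess is wrong?

\citet{SY} provide a verification method for concave games. In their dual problem, a principal offers a contract to an agent who knows the state and picks every player's action. Their Theorem~1 says that an outcome implementable both by information and by a contract is optimal. This is a sufficient condition. They prove that the two problems have the same value under compactness and continuity, and they leave the noncompact case open. They obtain certifying contracts by construction in particular games.

We show that the method is complete in strictly monotone games. Theorem~\ref{thm:strong} first establishes existence of an optimum and strong duality under growth conditions, without compactness, monotonicity, or continuity in the state. Theorem~\ref{thm:main}, the main result, shows that in a strictly monotone game an obedient outcome is optimal \emph{if and only if} it has a certificate. One contract certifies all optima. The objective need not be differentiable or even Lipschitz.

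The main result has three qualifications, and we show that none can be removed. First, the dual agent chooses from a menu that is determined by the players' payoffs and carries every obedient outcome. The menu is often the whole action space (Section~\ref{sec:unrestricted}). For connected games with linear best responses and Lipschitz objectives, Theorem~\ref{thm:linear} identifies exactly when a restriction is needed. Second, the contract must have zero expected transfer. Without this condition, which is implicit in the original proof, a contract can implement a suboptimal obedient outcome (Proposition~\ref{prop:balance}). Third, strict monotonicity cannot be relaxed to weak monotonicity, whatever menu is used (Theorem~\ref{thm:none}).

\paragraph{Related Literature}
Optimal multipliers on obedience constraints are known to exist in three settings. With finitely many actions and states, they exist by linear programming duality; see \citet{GP} and \citet{Mi}. With one receiver, smooth payoffs, and compact one-dimensional actions and states, \citet[Lemmas 1 and 2]{KCW} obtain a bounded multiplier, building on \citet{Ko} and \citet{DK}. With several players, linear best responses, a quadratic objective, and a Gaussian state, \citet{MU} characterize optimality by semidefinite duality. Their games satisfy our assumptions. We dispense with linearity, with the quadratic objective, and with normality, although we do not obtain their finite-dimensional description of the multiplier.

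Several ideas come from elsewhere. \citet{BNT} recover dual attainment in martingale transport by imposing the dual constraint only where feasible measures live and by taking limits of convex combinations. We follow this plan; the new step is a bound on the multipliers of interacting players. Our menu is built from a set closed under best responses, in the spirit of \citet{BW}. Monotone games go back to \citet{Ro}, and \citet{Ui} treats their Bayesian equilibria as solutions of variational inequalities. Our finite approximation is the Galerkin method for such problems. Irrational rotations are a known source of counterexamples in optimal transport \citep{AP}, and the last step in the proof of Theorem~\ref{thm:none} is a classical argument about skew products \citep{An}.

\section{Design Problem}\label{sec:model}

\paragraph{Payoffs}
There are $N\ge1$ players. Player $i$ chooses $a_i\in\R$, and $A=\R^N$. The state $\om$ lies in a Polish space $\Omega$ and has prior $\mu_0$. Player $i$'s payoff $u_i(a,\om)$ is concave and continuously differentiable in $a_i$. Write $\du_i=\partial u_i/\partial a_i$ and $\du=(\du_1,\dots,\du_N)$. The designer's payoff is $v(a,\om)$. Define
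\[
D(a,b,\om)\triangleq\big(\du(b,\om)-\du(a,\om)\big)\cdot(a-b).
\]
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$ norm under the measure at hand. The following assumption is maintained throughout.

\begin{assumption}\label{ass}\textup{(Growth)}
The functions $\du$ and $v$ are Borel in $\om$ and continuous in $a$. There are $m,L>0$ and a nonnegative $\kappa\in L^2(\mu_0)$ such that for all $a,b,\om$,
\begin{gather}
|\du(a,\om)|\le L|a|+\kappa(\om),\qquad |v(a,\om)|\le L|a|^2+\kappa(\om)^2,\label{eq:growth}\\
D(a,b,\om)\ge m|a-b|^2-\kappa(\om)^2.\label{eq:large}
\end{gather}
\end{assumption}

Condition \eqref{eq:large} allows multiple equilibria. It holds, for example, if $\du_i=\om-a_i+f_i(a_{-i})$ with $f_i$ bounded. The game is \emph{weakly monotone} if $D\ge0$, \emph{strictly monotone} if $D>0$ whenever $a\ne b$, and \emph{strongly monotone} if $D\ge m|a-b|^2$ for some $m>0$. Multiplying each $u_i$ by a positive constant does not change the problem, so it suffices that our conditions hold after such a rescaling.

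Taking $b=0$ in \eqref{eq:large} gives
\begin{equation}\label{eq:coercive}
a\cdot\du(a,\om)\le-m|a|^2+\kappa(\om)|a|+\kappa(\om)^2.
\end{equation}
We use Brouwer's theorem in the following form: a continuous self-map $f$ of a Euclidean space has a zero if $x\cdot f(x)<0$ for all large $|x|$. By \eqref{eq:coercive}, each state has a complete-information equilibrium $a^*(\om)$, that is, a zero of $\du(\cdot,\om)$. Its norm is at most a constant times $\kappa(\om)$. Likewise, $\E[\du(\cdot,\om)]$ has a zero, which is an equilibrium under no disclosure.

\paragraph{Information}
As in \citet{SY}, the revelation principle and concavity reduce the problem to a choice of recommendations subject to first-order conditions. An \emph{outcome} is a probability measure $\pi$ on $A\times\Omega$ with state marginal $\mu_0$ and $\E_\pi|a|^2<\infty$.\footnote{In quadratic games this moment condition follows from integrability of payoffs: if $u_i=a_i\du_i+qa_i^2/2$ with $q>0$, obedience gives $\E[u_i\mid a_i]=qa_i^2/2$.} It is \emph{finite} if it uses finitely many action profiles. Let
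\[
g_i^\pi(a_i)\triangleq\E_\pi[\du_i(a,\om)\mid a_i],\qquad
\delta(\pi)\triangleq\Big(\sum_i\E_\pi[g_i^\pi(a_i)^2]\Big)^{1/2}.
\]
The outcome is \emph{obedient}, or implementable by information, if $\delta(\pi)=0$. The designer's value is
\[
V^P\triangleq\sup\{\E_\pi[v]:\pi\text{ is obedient}\},
\]
and an obedient outcome that attains it is \emph{optimal}.

\section{Solution Method}\label{sec:method}

A \emph{contract} is a profile of Borel functions $\la_i:\R\to\R$. Write $\la(a)=(\la_i(a_i))_i$. The dual agent pays the \emph{transfer} $\la(a)\cdot\du(a,\om)$, so his payoff is
\[
w(a,\om,\la)\triangleq v(a,\om)-\la(a)\cdot\du(a,\om).
\]
A \emph{menu} $Y$ assigns a set $Y(\om)\subseteq A$ to each state and has a Borel graph. The unrestricted menu is denoted by $A$. The dual principal minimizes\footnote{The supremum is universally measurable. We use $W_Y$ only for menus that almost surely contain a complete-information equilibrium. The supremum then has an integrable lower bound, so $W_Y(\la)\in(-\infty,\infty]$.}
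\[
W_Y(\la)\triangleq\E\Big[\sup_{a\in Y(\om)}w(a,\om,\la)\Big].
\]

\begin{theorem}\label{thm:strong}\textup{(Existence. Strong Duality)}
An optimal outcome exists, and $V^P=\inf W_A(\la)$, where the infimum is over contracts of at most linear growth.
\end{theorem}

Omitted proofs are in the Appendix. Equality of values does not yet give a certificate, because the infimum need not be attained.

\begin{definition}\textup{(Certificate)}
A contract $\la$ \emph{implements} $\pi$ on $Y$ if, $\pi$-almost surely, $a$ maximizes $w(\cdot,\om,\la)$ over $Y(\om)$. It is \emph{balanced} under $\pi$ if the transfer is $\pi$-integrable with mean zero. It \emph{certifies} $\pi$ on $Y$ if it has both properties.
\end{definition}

Under an obedient outcome, a contract is balanced whenever $\la(a)$ is square-integrable. This covers all contracts of linear growth, including the affine ones used by \citet{SY}.

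For the rest of this section, let the game be strictly monotone. A \emph{box} is a product of nonempty closed, possibly unbounded, intervals. A box is \emph{stable} if, for almost every $\om$, every $a$ in the box, and every $i$, player $i$'s best response to $(a_{-i},\om)$ lies in the $i$th interval.

\begin{lemma}\label{lem:menu}\textup{(Effective Menu)}
There is a smallest stable box $B=\prod_iB_i$. Let
\[
Z(\om)\triangleq\{a\in B:\ \du_i(a,\om)=0\text{ whenever $a_i$ is an endpoint of }B_i\}.
\]
Then $a^*(\om)\in Z(\om)$ almost surely, and $a\in Z(\om)$ almost surely under every obedient outcome.
\end{lemma}

\begin{proof}
Take a stable box and let $p$ be the projection of $a$ on it. On the box, $\du_i\le0$ when $i$ plays his upper endpoint and $\du_i\ge0$ when he plays his lower endpoint. Hence $(a-p)\cdot\du(p,\om)\le0$, so for almost every $\om$ and all $a$,
\begin{equation}\label{eq:proj}
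D(a,p,\om)\le-(a-p)\cdot\du(a,\om).
\end{equation}
The right side vanishes at $a^*(\om)$, which therefore lies in the box. It has mean zero under an obedient outcome, because $a_i-p_i$ is a function of $a_i$. Thus $a=p$ almost surely.

The box $A$ is stable. The intersection $B$ of all stable boxes contains the no-disclosure equilibrium. By the Lindel\"of property it is the intersection of countably many of them, so it is stable. Finally, when $a_i$ is an endpoint of $B_i$, the marginal payoff $\du_i$ has a constant weak sign, and obedience forces it to vanish almost surely.
\end{proof}

The menu $Z$ does not depend on the designer's objective. For the last part of the main theorem we use the condition
\begin{equation}\label{eq:lip}
|v(a,\om)-v(b,\om)|\le\big(L|a|+L|b|+\kappa(\om)\big)\,|a-b|,
\end{equation}
which covers both Lipschitz and quadratic objectives.

\begin{theorem}\label{thm:main}\textup{(Complete Certification)}
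Let the game be strictly monotone.
\begin{enumerate}
\item[(i)] An obedient outcome is optimal if and only if some contract certifies it on $Z$.
\item[(ii)] A single contract $\la^*$, with each $\la_i^*$ locally bounded on $\intr B_i$, certifies all optimal outcomes on $Z$. It minimizes $W_Z$ over all contracts, and $W_Z(\la^*)=V^P$.
\item[(iii)] If the game is strongly monotone and \eqref{eq:lip} holds, then $\la^*(a)$ is square-integrable under every optimal outcome.
\end{enumerate}
\end{theorem}

The difficulty is to keep a minimizing sequence of contracts from diverging. One dual constraint involves all $N$ multipliers, and large terms can cancel. To isolate player $i$, we fix his action and let a group of other players best respond, so that their terms vanish. If the multipliers of the remaining players are already bounded, we obtain a one-sided bound on $\la_i$. Strict monotonicity determines the side. It follows that the region where the multipliers stay bounded is the interior of a stable box, coordinate by coordinate. That box contains $B$.

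\section{Unrestricted Certificates}\label{sec:unrestricted}

We now give conditions under which the dual agent may choose from all of $A$, as he does in \citet{SY}. An \emph{unrestricted certificate} is a contract that certifies every optimal outcome on $A$. The first condition follows from $a^*(\om)\in B$.

\begin{cor}\label{cor:unbounded}\textup{(Unbounded Responses)}
If the game is strictly monotone and each $a_i^*(\om)$ is essentially unbounded above and below, then $Z=A$ and an unrestricted certificate exists.
\end{cor}

The next two results do not assume monotonicity. Call $v$ \emph{Lipschitz} if $|v(a,\om)-v(b,\om)|\le K|a-b|_1$ for a constant $K$, where $|\cdot|_1$ is the $\ell^1$ norm. Let $\sgn0=0$.

\begin{prop}\label{prop:dd}\textup{(Diagonal Dominance)}
Suppose that $v$ is Lipschitz and that, for some $c_1,\dots,c_N>0$ and all $a,b,\om$,
\begin{equation}\label{eq:dd}
\sum_ic_i\sgn(a_i-b_i)\big(\du_i(b,\om)-\du_i(a,\om)\big)\ge|a-b|_1 .
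\end{equation}
Then some contract with $|\la_i|\le Kc_i$ certifies on $A$ exactly those obedient outcomes that are optimal.
\end{prop}

\begin{prop}\label{prop:dom}\textup{(Dominance Regions)}
Suppose that for every $i$, $R>0$, and $s\in\{-1,1\}$, there is a set of states of positive probability in which $s\,\du_i(sR,a_{-i},\om)>0$ for all $a_{-i}$. Then one locally bounded contract implements every optimal outcome on $A$.
\end{prop}

Proposition~\ref{prop:dom} covers games with multiple equilibria. It gives only a necessary condition for optimality, since we do not show that this contract is balanced.

\section{Linear-Quadratic Games}\label{sec:linear}

A game is \emph{linear} if $\du(a,\om)=\theta(\om)-Qa$, where $\theta$ is square-integrable and $Q+Q^T$ is positive definite. Such a game is strongly monotone. Let $\Gamma_{ij}=|Q_{ij}|/Q_{ii}$ for $i\ne j$ and $\Gamma_{ii}=0$, and let $\rho$ be the spectral radius of $\Gamma$. The game is \emph{connected} if $N\ge2$ and $\Gamma$ is irreducible. In that case $\Gamma$ has strictly positive left and right eigenvectors for $\rho$, by the Perron--Frobenius theorem.

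\begin{theorem}\label{thm:linear}\textup{(Certification in Linear Games)}
Consider a linear game.
\begin{enumerate}
\item[(i)] If $\rho<1$, every Lipschitz objective has an unrestricted certificate. If also $\theta$ is bounded, so does every objective that satisfies \eqref{eq:lip} with constant $\kappa$.
\item[(ii)] If the game is connected, $\rho\ge1$, and $\theta$ is not almost surely constant, then $Z=A$, so every objective has an unrestricted certificate.
\item[(iii)] If the game is connected, $\rho\ge1$, and $\theta$ is almost surely constant, then for some Lipschitz objective no contract implements the optimal outcome on $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $y^T=\one^T(I-\Gamma)^{-1}$ and $c_i=y_i/Q_{ii}>0$. Then $c_jQ_{jj}-\sum_{i\ne j}c_i|Q_{ij}|=1$ for each $j$. This implies \eqref{eq:dd}, so Proposition~\ref{prop:dd} gives the first claim.

For the second, take $t\ge\max_i\sup|\theta_i|/Q_{ii}$ and $z=t(I-\Gamma)^{-1}\one$. The box $\prod_i[-z_i,z_i]$ is stable. Let $p$ be the projection of $a$ on it and $d=a-p$. By \eqref{eq:lip}, there is a constant $K'$ such that $v\le\tilde v+L|d|^2$, where $\tilde v(a,\om)=v(p,\om)+K'|d|$. The objective $\tilde v$ is Lipschitz and equals $v$ on the box, so it has the same optimal outcomes. Let $\tilde\la$ be its certificate and put $\la_i=\tilde\la_i-(L/m)d_i$. By \eqref{eq:proj}, $d\cdot\du\le-m|d|^2$. Hence $v-\la\cdot\du\le\tilde v-\tilde\la\cdot\du$, with equality on the box, and $\la$ is a certificate for $v$.

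(ii) Translate actions so that $\E[\theta]=0$. The no-disclosure equilibrium is then $0\in B$. Let $z_i\in[0,\infty]$ be the distance from $0$ to the nearest endpoint of $B_i$, and suppose that some $z_i$ is finite. The box $B$ contains every $a$ with $|a_j|\le z_j$ for all $j$. Stability therefore implies that $z_j<\infty$ whenever $\Gamma_{ij}>0$. By connectedness, all $z_j$ are finite. Stability also gives, for each $i$,
\[
z_i\ge(\Gamma z)_i+\operatorname*{ess\,sup}(s_i\theta_i)/Q_{ii},
\]
where $s_i=1$ if a nearest endpoint is the upper one and $s_i=-1$ otherwise. The last term is nonnegative, and it is positive for some $i$. Multiplying by the left Perron vector yields $\rho<1$, a contradiction. Thus $B=A$, and Theorem~\ref{thm:main} applies.

(iii) Translate so that $\theta=0$, and let $v=|a|_1$. The box $\{0\}$ is stable, so $a=0$ is the only obedient outcome. A contract that implements it on $A$ satisfies
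\begin{equation}\label{eq:deg}
|a|_1+\la(a)\cdot Qa\le0\qquad\text{for all }a.
\end{equation}
For $x\ne0$ put $h_i(x)=-\sgn(x)\la_i(x)$, and let $e_i$ be the $i$th unit vector. Since $(Q^{-1})_{ii}>0$, evaluating \eqref{eq:deg} at multiples of $Q^{-1}e_i$ gives $h_i\ge0$. Evaluating it at $xe_i\pm e_j$, where $j\ne i$ and $Q_{ij}\ne0$, shows that $\la_i$ is bounded near zero. So $H_i\triangleq\liminf_{x\to0}h_i(x)\in[0,\infty)$.

Fix $j$ and $a_j=x\ne0$. For $i\ne j$, let $a_i\to0$ through nonzero values with $a_iQ_{ij}x\le0$. In the limit, \eqref{eq:deg} gives $h_j(x)Q_{jj}\ge1+\sum_{i\ne j}H_i|Q_{ij}|$. Letting $x\to0$ and setting $y_i=H_iQ_{ii}$, we obtain $y^T\ge\one^T+y^T\Gamma$. Multiplying by the right Perron vector yields $\rho<1$, a contradiction.
\end{proof}

Thus, in a connected linear game, all Lipschitz objectives have unrestricted certificates if and only if $\rho<1$ or the state matters to some player.

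Both linear-quadratic classes in \citet{SY} are linear games. All parts of Theorem~\ref{thm:main} therefore apply to them under any prior with finite second moments. This includes common-value games with a non-normal prior in which the ideal number of informed players is not an integer, where they establish only asymptotic optimality of targeted disclosure. With common values and a nondegenerate prior, an unrestricted certificate exists if the support is bounded (Theorem~\ref{thm:linear}) or unbounded on both sides (Corollary~\ref{cor:unbounded}). In their investment game $\rho=(N-1)/2$, so with three or more investors it exists for every nondegenerate prior with finite variance.

\section{Limits of Certification}\label{sec:limits}

Theorem~\ref{thm:linear}(iii) shows that the menu cannot be dropped from Theorem~\ref{thm:main}. We turn to the other two qualifications.

\subsection{Unbalanced Contracts}

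The proof of Theorem~1 in \citet{SY} integrates each term $\la_i\du_i$ to zero. This is valid for the contracts they construct. For arbitrary measurable contracts the conclusion can fail, for the same reason as in the two-envelope paradox.

\begin{prop}\label{prop:balance}\textup{(Need for Balance)}
There is a strongly monotone game with two players, two states, and an objective linear in actions, in which a contract implements on $A$ an obedient outcome that is not optimal.
\end{prop}

\begin{proof}
Let $c=2\sqrt2$, $\Omega=\{0,1\}$, $v(a,0)=a_1/2$, $v(a,1)=0$, and
\[
\du(a,0)=(\tfrac76-a_1,\,-a_2),\qquad \du(a,1)=(-a_1+ca_2,\,-ca_1-a_2).
\]
Then $D=|a-b|^2$. Under the contract $\la_i(x)=-x^3$,
\[
w(a,0,\la)=\tfrac12a_1+\tfrac76a_1^3-a_1^4-a_2^4,\qquad
w(a,1,\la)=-(a_1^2-a_2^2-\sqrt2a_1a_2)^2 .
\]
The derivative of the first expression in $a_1$ is $(1-a_1)(4a_1^2+a_1/2+1/2)$, so it is maximized at $(1,0)$. Let $t>1$ solve $t^2-\sqrt2t=1$. Put $M(x,y)=t(y,-x)$ and $z^n=M^n(1,-t)$ for $n\ge0$. The form $a_1^2-a_2^2-\sqrt2a_1a_2$ vanishes at $z^0$ and is multiplied by $-t^2$ under $M$. Hence every $z^n$ maximizes the second expression.

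Give weight $6(1+ct)$ to profile $(1,0)$ in state $0$ and weight $t^{-4n}$ to profile $z^n$ in state $1$. Normalize to obtain $\pi$, and let the prior be its state marginal. Second moments are finite, and $\la$ implements $\pi$ on $A$.

We check obedience. Player 2's marginal payoff at action $0$ is zero. Player 1's action $1$ has marginal payoff $1/6$ in state $0$ and $-(1+ct)$ at $z^0$, and these cancel. Every other recommendation is the common coordinate of exactly two profiles, $z^n$ and $z^{n+1}$. For $n=0$ it is player 2's action $-t$, with marginal payoffs $t-c$ and $t(1+ct)$. The equation $w(z^0,1,\la)=0$ reads $1+ct=t^3(c-t)$, so these cancel under the weights $1$ and $t^{-4}$. Since $M$ commutes with $\du(\cdot,1)$, the same holds for all $n$.

The designer obtains $\mu_0(0)/2$ from $\pi$ and $7\mu_0(0)/12$ from full disclosure.
\end{proof}

\subsection{Weakly Monotone Games}

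One might hope that a suitable menu makes certification necessary in every concave game. This is false.

\begin{theorem}\label{thm:none}\textup{(An Optimum without a Certificate)}
There is a weakly monotone game with two players and three states that satisfies Assumption~\ref{ass} and has the following properties. All payoffs are infinitely differentiable, and each $u_i$ is strongly concave in $a_i$. The optimal outcome is unique. No contract, balanced or not, implements it on any menu.
\end{theorem}

\begin{proof}
Write $a=(x,y)$. The states $0,1,2$ are equally likely, with parameters $(k_\om,c_\om,r_\om)$ equal to $(1,1,6)$, $(2,-1,3)$, and $(1/3,-1,6)$, respectively. Let $\psi_\om$ be smooth and nondecreasing, vanish exactly on $[0,r_\om]$, and differ from the identity by a bounded function. Set
\[
\du_1=-k_\om(k_\om x-y)+c_\om y-\psi_\om(x),\qquad \du_2=(k_\om x-y)-c_\om x .
\]
In terms of the differences between two profiles, $D=(k_\om\Delta x-\Delta y)^2+\Delta\psi_\om\,\Delta x$. So the game is weakly monotone and satisfies \eqref{eq:large}.

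Let $f(x)=1+x^2(\log_6x-1/2)$ for $x>0$ and $f(0)=1$. This function is positive on $[0,6]$. Let $\chi:\R\to[0,1]$ be smooth, supported in $[1/2,7]$, and equal to one exactly on $[1,6]$. The designer's payoff is $\chi(x)f(x)$ if $\om=0$ and $x>0$, and zero otherwise.

\emph{Obedient outcomes.} We have $a\cdot\du=-(k_\om x-y)^2-x\psi_\om(x)$, and obedience makes its mean zero. Hence $y=k_\om x$ and $x\in[0,r_\om]$ almost surely. On this set, $\du=c_\om(y,-x)$. Define a measure $\nu_\om$ on $(0,r_\om]$ by letting $\nu_\om(E)$ be the integral of $xy$ over the event that the state is $\om$ and $x\in E$. For outcomes carried by this set, the two players' obedience conditions are equivalent to
\begin{equation}\label{eq:flow}
\nu_0(E)=\nu_1(E)+\nu_2(E)=\nu_1(E/2)+\nu_2(3E)\quad\text{for all Borel }E.
\end{equation}
Let $\alpha=\log_62$, which is irrational, and note that $\log_6(1/3)=\alpha-1$. By \eqref{eq:flow}, the image of $\nu_0$ under $x\mapsto\log_6x\bmod1$ is invariant under rotation by $\alpha$. It is therefore a multiple of Lebesgue measure. In particular, $\nu_0$ has no atoms.

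\emph{The optimum.} For $x<6$, the number $\log_6x$ is at most its fractional part. Thus
\[
\E_\pi[v]\le\E_\pi[f(x)\one_{\om=0}]=\tfrac13+\int(\log_6x-\tfrac12)\,d\nu_0\le\tfrac13 .
\]
Equality holds throughout if and only if $x\in[1,6]$ almost surely in state $0$. In that case $\nu_0=s\,dx/x$ on $[1,6]$ for some $s$, and \eqref{eq:flow} forces $\nu_1$ and $\nu_2$ to be its restrictions to $[1,3]$ and $[3,6]$. These measures do satisfy \eqref{eq:flow}. The probability of state $\om$ together with a nonzero profile is $\int(k_\om x^2)^{-1}d\nu_\om$, which equals $35s/72$, $16s/72$, and $9s/72$ in the three states. So there is exactly one optimal outcome. It has $s=24/35$ and puts positive mass on the origin in states $1$ and $2$.

\emph{No contract implements it.} Suppose that $\la$ does, on some menu. Then $w$ is almost surely constant in each state. With $h_i(x)=\la_i(x)/x$, the nonzero profiles in use give
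\[
w=v-c_\om xy\,\big(h_1(x)-h_2(y)\big).
\]
In states $1$ and $2$ the constant is zero, because $w=0$ at the origin. Hence $h_1(x)=h_2(2x)$ almost everywhere on $[1,3]$, and $h_1(x)=h_2(x/3)$ almost everywhere on $[3,6]$. Let $\ga_0$ be the constant in state $0$. Put $\eta(t)=h_2(6^t)$ on $[0,1)$ and extend $\eta$ periodically. Then
\[
\eta(t+\alpha)-\eta(t)=t-\tfrac12+(1-\ga_0)36^{-t}\qquad\text{for almost every }t\in[0,1).
\]
If we truncate $\eta$ at $\pm n$, the left side has integral zero and does not increase in absolute value. By dominated convergence the right side has integral zero, so $\ga_0=1$.

Summing along the rotation shows that, for each integer $q\ge1$, the difference $\eta(t+q\alpha)-\eta(t)$ equals $qt$ plus a constant, modulo one. For $\zeta=\exp(2\pi\mathrm{i}\,\eta)$ this gives
\[
\int_0^1\zeta(t+q\alpha)\,\overline{\zeta(t)}\,dt=0\qquad\text{for all }q\ge1.
\]
But translation is continuous in $L^2$, so these integrals tend to $1$ along a sequence with $q\alpha\to0$ modulo one. This is a contradiction.
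\end{proof}

\section{Conclusion}

In strictly monotone games, certification characterizes optimal information. If an obedient outcome has no certificate on the effective menu, some other information structure does strictly better. Without strict monotonicity, the primal and dual values still agree, but a certificate may not exist. Our existence proofs use limits and do not give contracts in closed form. Finding the certificates for linear-quadratic games with non-normal priors is a natural next step.

\appendix
\section{Appendix}

The letter $C$ denotes constants that depend only on the primitives. We use three standard facts.
\begin{itemize}
\item[(F1)] If probability measures on $A\times\Omega$ with a common state marginal converge weakly, so do the integrals of every bounded function that is Borel in $\om$ and continuous in $a$ \citep{JM}.
\item[(F2)] If random variables $f_n$ have a common integrable lower bound, there are finite convex combinations of $f_n,f_{n+1},\dots$ that converge almost surely to some $f$, possibly infinite \citep[Lemma A1.1]{DS}. By Fatou's lemma, $\E f\le\limsup_n\E f_n$.
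\item[(F3)] Every sequence of nonempty sets in $\R^2$ has a subsequence $G^n$ that converges to a closed, possibly empty, set $G$ \citep[Theorem 4.18]{RW}. That is, each point of $G$ is the limit of a sequence $z^n\in G^n$, and each cluster point of any sequence $z^n\in G^n$ lies in $G$.
\end{itemize}

\subsection{Formalism Omitted in Section~\ref{sec:method}}

\begin{lemma}\label{lem:compact}\textup{(Compactness)}
Every outcome satisfies $\E_\pi|a|^2\le C(1+\delta(\pi)^2)$. If $\delta(\pi_n)\to0$, there is an obedient outcome $\pi$ such that $\E_{\pi_n}[v]\to\E_\pi[v]$ along a subsequence.
\end{lemma}

\begin{proof}
For $R\ge0$, let $p$ be the projection of $a$ on $[-R,R]^N$, let $d=a-p$, and let $E_R=\{\max_i|a_i|>R\}$. Apply \eqref{eq:large} to $(a,p)$ on $E_R$, and note that $d=0$ elsewhere. Since $d_i$ is a function of $a_i$, we have $|\E_\pi[d\cdot\du(a,\om)]|\le\delta(\pi)\|d\|$. Hence
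\[
m\|d\|^2\le\|\kappa\one_{E_R}\|^2+\big(\|(L\sqrt NR+\kappa)\one_{E_R}\|+\delta(\pi)\big)\|d\|.
\]
Together with $|a|^2\le2|d|^2+2NR^2$, this gives
\begin{equation}\label{eq:tail}
\E_\pi[|a|^2\one_{E_R}]\le C\big(\delta(\pi)^2+R^2\pi(E_R)+\E_\pi[\kappa^2\one_{E_R}]\big).
\end{equation}
The case $R=0$ is the first claim.

Now let $\delta(\pi_n)\to0$, with $\delta(\pi_n)\le1$, and let $M>1$. Since $\int_M^{M^2}R\,\pi_n(E_R)\,dR\le\E_{\pi_n}|a|^2\le C$, some $R\in[M,M^2]$ satisfies $R^2\pi_n(E_R)\le C/\log M$. By \eqref{eq:tail},
\[
\E_{\pi_n}[|a|^2\one_{E_{M^2}}]\le C\big(\delta(\pi_n)^2+1/\log M+\E_{\pi_n}[\kappa^2\one_{E_M}]\big).
\]
The law of $\kappa$ is fixed and $\pi_n(E_M)\le C/M^2$, so the last term vanishes uniformly in $n$ as $M\to\infty$. Thus $|a|^2$ is uniformly integrable along $(\pi_n)$.

The sequence is tight, so a subsequence converges weakly to an outcome $\pi$. By truncation, (F1) extends to integrands bounded by a multiple of $1+|a|^2+\kappa^2$. Applying it to $v$ gives convergence of payoffs. Applying it to $\varphi(a_i)\du_i$, with $\varphi$ bounded and continuous, gives obedience.
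\end{proof}

For $\e>0$ and $K_1,\dots,K_N\ge0$, define two problems that penalize disobedience:
\[
V_\e\triangleq\sup_\pi\Big\{\E_\pi[v]-\frac{\delta(\pi)^2}{2\e}\Big\},\qquad
V'\triangleq\sup_{\pi\text{ finite}}\Big\{\E_\pi[v]-\sum_iK_i\E_\pi|g_i^\pi|\Big\}.
\]

\begin{lemma}\label{lem:pen}\textup{(Penalized Contracts)}
(a) If $V_\e<\infty$, there are a contract $\la^\e$ of at most linear growth and an integrable $\ga^\e$ such that $\E[\ga^\e]\le V_\e$ and, for almost every $\om$,
\begin{equation}\label{eq:pen}
w(a,\om,\la^\e)+\tfrac\e2|\la^\e(a)|^2\le\ga^\e(\om)\qquad\text{for all }a\in A.
\end{equation}
(b) If $V'<\infty$, there is a contract with $|\la_i|\le K_i$ and $W_A(\la)\le V'$.
\end{lemma}

\begin{proof}
(a) Let $H(a,\om,\la)=w(a,\om,\la)+\frac\e2|\la(a)|^2$. Take finite sets $X_k\ni0$ increasing to $\mathbb Q$. For given $k$, choose $\tau>0$ with $\tau\log|X_k^N|\le1/k$. Over functions $\la_i:X_k\to\R$, minimize
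\[
\Phi(\la)=\E\Big[\tau\log\sum_{a\in X_k^N}e^{H(a,\om,\la)/\tau}\Big].
\]
This function is continuously differentiable by \eqref{eq:growth}. It is coercive because it is at least $\max_{a\in X_k^N}\E[H(a,\om,\la)]$. Let $\la^k$ be a minimizer. Let $\pi$ be the outcome that, in state $\om$, draws $a\in X_k^N$ with probability proportional to $e^{H(a,\om,\la^k)/\tau}$. Then
\begin{equation}\label{eq:grad}
\frac{\partial\Phi}{\partial\la_i(x)}(\la^k)=\pi(a_i=x)\big(\e\la_i^k(x)-g_i^\pi(x)\big).
\end{equation}
So $g_i^\pi=\e\la_i^k$, and $\E_\pi[H]=\E_\pi[v]-\delta(\pi)^2/(2\e)\le V_\e$. Moreover, $\Phi(\la^k)$ equals $\E_\pi[H]$ plus $\tau$ times the conditional entropy of $a$ given $\om$. Therefore $\ga^k(\om)\triangleq\max_{a\in X_k^N}H(a,\om,\la^k)$ satisfies $\E[\ga^k]\le\Phi(\la^k)\le V_\e+1/k$.

We have $\ga^k\ge v(0,\cdot)-|\du(0,\cdot)|^2/(2\e)$. By (F2), after passing to convex combinations, $\ga^k$ converges almost surely to an integrable $\ga^\e$ with $\E[\ga^\e]\le V_\e$. Take the same combinations of the contracts, restricted to $X_k$. Since $H$ is convex in $\la$, the inequality $H\le\ga^k$ on $X_k^N$ is preserved.

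Fix one state in which $\ga^k$ has a finite limit, and evaluate this inequality at the profile with $a_i=x$ and $a_{-i}=0$. The quadratic term and \eqref{eq:growth} give $|\la_i^k(x)|\le C_\e(1+|x|)$ on $X_k$, with $C_\e$ independent of $k$. A diagonal subsequence converges on $\mathbb Q$ to functions $\la_i^\infty$ that satisfy \eqref{eq:pen} on $\mathbb Q^N$. Set
\[
\la_i^\e(x)=\lim_{r\downarrow0}\ \sup\{\la_i^\infty(q):q\in\mathbb Q,\ |q-x|<r\}.
\]
This function is upper semicontinuous and has linear growth. Each value $\la_i^\e(x)$ is the limit of $\la_i^\infty(q_n)$ for some rationals $q_n\to x$. Continuity of $v$ and $\du$ in $a$ now gives \eqref{eq:pen} on $A$.

(b) Repeat the argument with $\e=0$, minimizing $\Phi$ subject to $|\la_i|\le K_i$. By \eqref{eq:grad}, a minimizer satisfies $\la_i^kg_i^\pi=K_i|g_i^\pi|$, so $\E_\pi[H]\le V'$. The constraint bounds the contracts and gives $\ga^k\ge v(0,\cdot)-\sum_iK_i|\du_i(0,\cdot)|$. The passage to the limit is unchanged.
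\end{proof}

\paragraph{Proof of Theorem~\ref{thm:strong}}
No disclosure is obedient, so Lemma~\ref{lem:compact} shows that $V^P$ is finite and attained. It also gives $\E_\pi[v]\le C(1+\delta(\pi)^2)$, so $V^P\le V_\e<\infty$ for small $\e$. If $\pi_\e$ is within $\e$ of attaining $V_\e$, the same bound forces $\delta(\pi_\e)\to0$ as $\e\to0$. Since $V_\e\le\E_{\pi_\e}[v]+\e$, Lemma~\ref{lem:compact} yields $V_\e\to V^P$. By Lemma~\ref{lem:pen}, $W_A(\la^\e)\le V_\e$. Conversely, a contract of linear growth is balanced under an optimal $\pi$, so $V^P=\E_\pi[w]\le W_A(\la)$. \qed

\begin{lemma}\label{lem:finite}\textup{(Finite Approximation)}
Let $\pi$ be an outcome. There are functions $b_i^n(a_i)$ such that the law of $(b^n,\om)$ under $\pi$ is a finite obedient outcome and
\begin{equation}\label{eq:galerkin}
\E_\pi[D(a,b^n,\om)]\le\delta(\pi)\|a-b^n\|+o(1).
\end{equation}
If the game is strictly monotone, then $V^P\le W_Z(\la)$ for every contract $\la$.
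\end{lemma}

\begin{proof}
Take successively finer finite partitions of $\R$ that generate its Borel sets. Let $\mathcal H_n\subset L^2(\pi;\R^N)$ consist of the profiles $b$ in which each $b_i$ depends only on the cell of the $n$th partition that contains $a_i$. Consider the map sending $b\in\mathcal H_n$ to the projection of $\du(b,\om)$ on $\mathcal H_n$. It is continuous, so by \eqref{eq:coercive} and Brouwer's theorem it has a zero $b^n$, and $\|b^n\|\le C$. The law of $(b^n,\om)$ is obedient by iterated expectations. The projection $a^n$ of $a$ on $\mathcal H_n$ converges to $a$ in $L^2$, and
\[
\E_\pi[D(a,b^n,\om)]=\E_\pi[\du(b^n,\om)\cdot(a-a^n)]-\sum_i\E_\pi[g_i^\pi(a_i)(a_i-b_i^n)].
\]
This proves \eqref{eq:galerkin}.

Let the game be strictly monotone and $\pi$ optimal. Then $D(a,b^n,\om)\to0$ in $L^1$, and almost surely along a subsequence. By \eqref{eq:large}, $|b^n|^2$ is uniformly integrable and this subsequence of $b^n$ is almost surely bounded. By strict monotonicity, its only cluster point is $a$. Hence $\E_\pi[v(b^n,\om)]\to V^P$ along it. Every contract is balanced under a finite obedient outcome, and $b^n\in Z(\om)$ almost surely by Lemma~\ref{lem:menu}. Thus $\E_\pi[v(b^n,\om)]\le W_Z(\la)$.
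\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}}
If $\la$ certifies an obedient $\pi$ on $Z$, then $\E_\pi[v]=\E_\pi[w]=W_Z(\la)\ge V^P$ by Lemma~\ref{lem:finite}. This proves sufficiency in (i). It remains to construct $\la^*$.

Take $(\la^\e,\ga^\e)$ from Lemma~\ref{lem:pen} along a sequence $\e\to0$. Evaluating \eqref{eq:pen} at $a^*(\om)$ gives $\ga^\e\ge-C\kappa^2$. By (F2), there are convex combinations $(\la^n,\ga^n)$ and a set $\Omega_0$ of full measure such that
\begin{equation}\label{eq:approx}
w(a,\om,\la^n)\le\ga^n(\om)\to\ga(\om)\in\R\qquad\text{for all }a\in A,\ \om\in\Omega_0,
\end{equation}
and $\E[\ga]\le\limsup_n\E[\ga^n]\le V^P$. Each $\la^n$ has linear growth.

For a set $T$ of players, let $\beta^T(a,\om)$ be the profile $b$ with $b_j=a_j$ for $j\notin T$ and $\du_j(b,\om)=0$ for $j\in T$. Apply \eqref{eq:large} relative to the profile $(0_T,a_{-T})$. It shows that such a $b$ exists, by Brouwer's theorem, and is locally bounded in $a$. Strict monotonicity makes it unique. Hence $\beta^T$ is continuous in $a$.

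\emph{Step 1: Each sequence $(\la_i^n)_n$ is uniformly bounded on compact subsets of $\intr B_i$.}
Let $r_i$ be the supremum of all $r$ such that $(\la_i^n)_n$ is uniformly bounded below on every compact subset of $(-\infty,r)$. Let $l_i$ be the infimum of all $l$ such that it is uniformly bounded above on every compact subset of $(l,\infty)$. We claim that for $\om\in\Omega_0$,
\begin{equation}\label{eq:claim}
l_j<a_j<r_j\ \text{ for all }j\notin T\quad\Longrightarrow\quad l_i\le\beta_i^T(a,\om)\le r_i\ \text{ for all }i\in T.
\end{equation}
Let $b=\beta^T(a,\om)$ and $i\in T$. For $x\in\R$, put $z(x)=\beta^{T\setminus\{i\}}((x,b_{-i}),\om)$. If $x\ne b_i$, then
\[
0<D(z(x),b,\om)=(b_i-x)\,\du_i(z(x),\om).
\]
By \eqref{eq:approx},
\[
-\la_i^n(x)\,\du_i(z(x),\om)\le\ga^n(\om)-v(z(x),\om)+\sum_{j\notin T}\la_j^n(a_j)\,\du_j(z(x),\om).
\]
The right side is bounded uniformly in $n$ and locally uniformly in $x$. The factor $\du_i(z(x),\om)$ is continuous, positive for $x<b_i$, and negative for $x>b_i$. Dividing by it gives $r_i\ge b_i$ and $l_i\le b_i$, which proves \eqref{eq:claim}.

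Taking $T$ to be the set of all players shows that $\hat B\triangleq\prod_i([l_i,r_i]\cap\R)$ is a nonempty box. Let $T_0=\{j:l_j=r_j\}$. Take $a$ in the relative interior of $\hat B$, any player $i$, and $b=\beta^{T_0\cup\{i\}}(a,\om)$. By \eqref{eq:claim}, $b\in\hat B$. This forces $b_j=a_j$ for $j\in T_0$, so $b_{-i}=a_{-i}$. Thus $b_i\in[l_i,r_i]$ is $i$'s best response to $(a_{-i},\om)$. By continuity, best responses lie in $[l_i,r_i]$ for all $a\in\hat B$. Hence $\hat B$ is stable and contains $B$, which completes the step.

\emph{Step 2: The limit contract.}
By (F3), pass to a subsequence along which the graph of each $\la_i^n$ converges to a closed set $G_i$. By Step 1, the section $G_i(x)$ is nonempty and compact for $x\in\intr B_i$. Its minimum $\la_i^-(x)$ and maximum $\la_i^+(x)$ are locally bounded and semicontinuous there, hence Borel. Let $\la_i^*(x)$ be the point of $[\la_i^-(x),\la_i^+(x)]$ closest to zero, and let $\la_i^*=0$ outside $\intr B_i$.

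Fix $\om\in\Omega_0$ and $a\in Z(\om)$. Let $T$ be the set of players whose actions are endpoints, so that $\beta^T(a,\om)=a$. For $j\notin T$ take any $y_j\in G_j(a_j)$, and choose $x_j^n\to a_j$ with $\la_j^n(x_j^n)\to y_j$. The profiles $\beta^T((a_T,x^n),\om)$ converge to $a$, and at these profiles the terms of the players in $T$ vanish from \eqref{eq:approx}. In the limit,
\begin{equation}\label{eq:limit}
v(a,\om)-\sum_{j\notin T}y_j\,\du_j(a,\om)\le\ga(\om).
\end{equation}
Being affine in $y$, this inequality holds on all of $\prod_{j\notin T}[\la_j^-(a_j),\la_j^+(a_j)]$. In particular, $w(\cdot,\om,\la^*)\le\ga(\om)$ on $Z(\om)$.

\emph{Step 3: The contract implements every optimum.}
Let $\pi$ be optimal. The slack $\ga^n-w(\cdot,\cdot,\la^n)$ is nonnegative, and its mean $\E[\ga^n]-V^P$ tends to zero. Pass to a further subsequence along which the slack tends to zero $\pi$-almost surely. This changes neither $G_i$ nor $\la^*$. Let $S_j^\pm$ be the Borel set of $x\in\intr B_j$ at which $\la_j^n(x)\to\la_j^\pm(x)$.

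For $\pi$-almost every $(a,\om)$ we have $a\in Z(\om)$, and every cluster point $y$ of the bounded sequence $(\la_j^n(a_j))_{j\notin T}$ gives equality in \eqref{eq:limit}. Such a $y$ maximizes the left side of \eqref{eq:limit} over the product of intervals. Therefore $\du_j>0$ implies $a_j\in S_j^-$, and $\du_j<0$ implies $a_j\in S_j^+$.

On the event $\{a_j\notin S_j^-\}$ we thus have $\du_j\le0$, so obedience gives $\du_j=0$ almost surely there. The same holds on $\{a_j\notin S_j^+\}$. Hence, almost surely, either $\du_j=0$ or $a_j\in S_j^-\cap S_j^+$. In the latter case $\la_j^n(a_j)\to\la_j^*(a_j)$. It follows that
\[
w(a,\om,\la^*)=\lim_nw(a,\om,\la^n)=\ga(\om)\qquad\pi\text{-almost surely}.
\]
By Step 2, $\la^*$ implements $\pi$ on $Z$.

\emph{Step 4: Balance.}
By Lemma~\ref{lem:finite} and Step 2, $V^P\le W_Z(\la^*)\le\E[\ga]\le V^P$. So $\la^*$ minimizes $W_Z$. Under an optimal $\pi$ the transfer equals $v-\ga$, which is integrable with mean zero. This proves (i) and (ii).

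\emph{Step 5: Square-integrability.}
Assume the hypotheses of (iii). For any outcome $\pi$, \eqref{eq:galerkin} gives $\limsup_n\|a-b^n\|\le\delta(\pi)/m$. By \eqref{eq:lip}, Lemma~\ref{lem:compact}, and the Cauchy--Schwarz inequality,
\[
\E_\pi[v]\le V^P+C\big(1+\delta(\pi)\big)\delta(\pi).
\]
With this $C$, we get $V_\e\le V^P+C^2\e$ for $\e\le1/(4C)$. Integrating \eqref{eq:pen} against an optimal $\pi$ gives $V^P+\frac\e2\|\la^\e(a)\|^2\le V_\e$. Thus $\|\la^\e(a)\|^2\le2C^2$, and the convex combinations $\la^n$ satisfy the same bound for large $n$. Every cluster point of $\la_i^n(x)$ lies in $G_i(x)$, so $|\la_i^*(x)|\le\liminf_n|\la_i^n(x)|$ for all $x$. Fatou's lemma proves (iii). \qed

\subsection{Formalism Omitted in Section~\ref{sec:unrestricted}}

\paragraph{Proof of Proposition~\ref{prop:dd}}
Let $\pi$ be a finite outcome. The construction in Lemma~\ref{lem:finite}, with a partition that separates the actions in use, gives functions $b_i(a_i)$ with $\E_\pi[\du_i(b,\om)\mid a_i]=0$. The law of $(b,\om)$ is obedient. Since $\sgn(a_i-b_i)$ is a function of $a_i$, taking expectations in \eqref{eq:dd} yields $\E_\pi|a-b|_1\le\sum_ic_i\E_\pi|g_i^\pi|$. Hence
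\[
\E_\pi[v]\le V^P+\sum_iKc_i\E_\pi|g_i^\pi|.
\]
Lemma~\ref{lem:pen}(b) with $K_i=Kc_i$ gives a contract with $|\la_i|\le Kc_i$ and $W_A(\la)\le V^P$. It is balanced under every obedient $\pi$, so $\E_\pi[v]=\E_\pi[w]\le W_A(\la)$, and therefore $W_A(\la)=V^P$. Equality $\E_\pi[w]=W_A(\la)$ holds exactly when $\la$ implements $\pi$ on $A$. \qed

\paragraph{Proof of Proposition~\ref{prop:dom}}
The derivation of \eqref{eq:approx} uses only Assumption~\ref{ass}. Fix $i$, $R$, $s$, and a state $\om\in\Omega_0$ with the stated property. Consider the profiles with $|a_i|\le R$ and $\du_j(a,\om)=0$ for all $j\ne i$. By \eqref{eq:large} they form a compact set. By Brouwer's theorem this set contains a profile for every $a_i\in[-R,R]$. By concavity $s\du_i$ is positive on it, hence bounded away from zero. So \eqref{eq:approx} bounds $s\la_i^n$ below on $[-R,R]$, uniformly in $n$.

Using both signs, we find that the contracts are uniformly bounded on compact sets. Steps 2 and 3 above now apply with $A$ in place of $B$ and $Z$. The set $T$ is then empty, so those steps make no use of monotonicity. \qed

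\end{document}
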